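\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\title[Chromatic summands of Khovanov homology]{Chromatic summands of Khovanov homology\\ and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K18; Secondary 57K32, 05C31}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{abstract}
We show that the chromatic homology of the state graph is a direct summand of the Khovanov homology of any semi-adequate link, over the integers and in all degrees. The same holds, with a signed version of chromatic homology, for any homogeneous state. This gives exponential lower bounds for the ranks of Khovanov and Khovanov-Rozansky homology. In particular, the volume of a hyperbolic link with a twist-reduced adequate diagram having at least three crossings per twist region is less than 88 times the logarithm of the rank of its Khovanov homology. When the twist regions are long enough, 88 can be replaced by the constant $2\pi$ proposed by Champanerkar, Kofman and Purcell.
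\end{abstract}

\maketitle

The link homologies of Khovanov \cite{Kho00} and of Khovanov and Rozansky \cite{KR08a,KR08b} are defined by very large complexes, most of which cancel. Bar-Natan \cite{BN05} and Webster \cite{Web07} showed how to organize these cancellations one tangle at a time. Their methods tell us what can be thrown away. In this paper, we take up the complementary question of what must remain.

There is a long-standing guess at the answer. Fix a field $k$, and let $\kappa(L)$ be the dimension of the reduced Khovanov homology $\rKh(L;k)$. Following experiments of Dunfield with the determinant, Khovanov \cite[\S 8]{Kho03} observed that $\log\kappa(L)$ is closely correlated with the hyperbolic volume of the complement of $L$. Champanerkar, Kofman and Purcell \cite[\S 1.2]{CKP16} conjectured that, for $k=\Q$, every hyperbolic knot satisfies
\begin{equation}\label{eq:ckp}
\vol(L)<2\pi\log\kappa(L).
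\end{equation}
By the {\bf coarse form} of this conjecture, we mean the same inequality with some universal constant in place of $2\pi$.

For alternating links $\kappa(L)$ is the determinant, and the coarse form is a theorem of Stoimenow \cite{Sto07}. For other links, the determinant can collapse. Futer, Kalfagianni and Purcell \cite{FKP08}, extending work of Dasbach and Lin \cite{DL07}, bounded the volume of highly twisted adequate links linearly in terms of two coefficients of the Jones polynomial. This bounds the volume by a multiple of $\kappa(L)$. To reach $\log\kappa(L)$, one needs exponentially many homology classes.

We will find these classes in a direct summand. If we forget how the circles of a Kauffman state sit in the plane, and remember only which crossings join which circles, we are left with a graph $G$. From $G$ one can build a naive version of the Khovanov complex, the {\bf chromatic complex} of Helme-Guizon and Rong \cite{HR05}. For the all-$A$ state, the two complexes are known to have the same homology in a range of degrees bounded by the girth of $G$ \cite{HPR06,Prz10}. This comparison has been the main source of results on torsion for semi-adequate links (see \cite{LS17}), but the range is very short as soon as $G$ has a short cycle.

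Our main result, Theorem~\ref{thm:split}, is that the {\em whole} chromatic complex is a direct summand of the Khovanov complex, up to homotopy. This holds for every homogeneous state. For such a state, if $G$ has no loops, then
\[
\kappa(L)\;\geq\; T_G(1,0)\;\geq\; 5^{\beta/4}.
\]
Here $T_G$ is the Tutte polynomial, and $\beta$ is the first Betti number of $G$ after parallel edges are identified. For the all-$A$ state, $\beta$ is the absolute value of the coefficient next to one end of the Jones polynomial.

For adequate links, this is enough to determine $\log\kappa(L)$ up to a bounded factor when the twist regions are not too short. If the twist regions of a twist-reduced adequate diagram have $m_1,\dots,m_t\geq 3$ crossings, we will show in Theorem~\ref{thm:two} that
\[
\frac16\sum_{e=1}^t\log(m_e-1)\;\leq\;\log\kappa(L)\;\leq\;\sum_{e=1}^t\log(m_e+1).
\]
The coarse form of the conjecture follows for these links, and \eqref{eq:ckp} itself follows once every $m_e$ exceeds an absolute constant (Corollary~\ref{cor:vol}). The lower bounds also pass to $\fr{sl}_N$ homology for every $N\geq 2$, and to the HOMFLYPT homology of knots.

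The proof of the splitting has two ingredients. One is a pair of chain maps which are defined in all degrees and extend the comparison of \cite{HPR06,Prz10}. The other is the categorified broken circuit theorem of Chandler and Sazdanovi\'c \cite{CS19}, which shows that the composite of these maps is invertible. We include a proof of the signed version that we need. We do not prove the coarse conjecture for all links, and Section~\ref{sec:beyond} explains where the method stops.

\section{Cubes of resolutions}

\subsection{Preliminaries on states}

Throughout, $D$ is a connected diagram in $S^2$ of a link $L$, with a base point away from the crossings. Each crossing has an $A$-resolution and a $B$-resolution (the $0$- and $1$-resolutions of \cite{BN05}), and a {\bf state} $\sigma$ is a choice of one of them at every crossing. The result is a collection of disjoint circles. We record each crossing by a short chord joining the two arcs of its resolution.

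The {\bf state graph} $G_\sigma$ has the circles as its set of vertices $V$ and the chords as its set of edges $E$. It is connected, since $D$ is. We write $E=E_A\sqcup E_B$ according to the resolution which $\sigma$ uses. For $S\subset E$, we put $S_A=S\cap E_A$ and $S_B=S\cap E_B$.

\begin{defi}
The state $\sigma$ is {\bf adequate} if $G_\sigma$ has no loops, and {\bf homogeneous} if no cycle of $G_\sigma$ meets both $E_A$ and $E_B$. The diagram $D$ is {\bf $A$-adequate} if the all-$A$ state is adequate, and similarly for $B$. It is {\bf semi-adequate} if at least one of these holds, and {\bf adequate} if both do.
\end{defi}

The all-$A$ and all-$B$ states are always homogeneous. In \cite{Oza11,FKP13}, a state is called homogeneous if each complementary region of its circles contains chords of only one type. The next lemma shows that such states are homogeneous in our sense.

\begin{lem}\label{lem:planar}
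The chords of a cycle of $G_\sigma$ lie in a single complementary region of the circles. The chords in one region $\Omega$, together with the boundary circles of $\Omega$, form a connected plane graph which is a union of blocks of $G_\sigma$. In particular, $G_\sigma$ is planar.
\end{lem}
\begin{proof}
Each circle $v$ separates the sphere, so a path in $G_\sigma$ can only get from one side of $v$ to the other by passing through $v$. Thus consecutive chords of a cycle lie on the same side of their common circle, and hence in the same region. For the same reason, a simple path between two boundary circles of $\Omega$ stays in $\Omega$. Collapsing each disk of $S^2\setminus\Omega$ to a point gives the plane embedding. Finally, a graph with planar blocks is planar.
\end{proof}

Let $R=\Z[x]/(x^2)$, graded by $\deg 1=1$ and $\deg x=-1$. This is a Frobenius algebra with multiplication $m$ and comultiplication
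\[
\Delta(1)=1\otimes x+x\otimes 1,\qquad \Delta(x)=x\otimes x.
\]
We will index Khovanov's cube of resolutions starting from $\sigma$. For $S\subset E$, let $\sigma_S$ be the state which differs from $\sigma$ exactly at $S$, and let $Z_S$ be the tensor product of one copy of $R$ for each circle of $\sigma_S$. For $e\notin S$, there is a saddle map
\begin{equation}\label{eq:arrows}
Z_S\to Z_{S\cup e}\quad\text{if }e\in E_A,\qquad\qquad Z_{S\cup e}\to Z_{S}\quad\text{if }e\in E_B,
\end{equation}
given by $m$ or $\Delta$. These maps form a commutative cube. Place $Z_S$ in homological degree $|S_A|-|S_B|$, shift its quantum grading by the same amount, and insert the usual signs. The total complex $C(D)$ is the Khovanov complex of $D$, up to an overall shift of the two gradings.

The base point makes $C(D)$ a complex of free $R$-modules. For any such complex $M$, we call the homology of $M/xM$ its {\bf reduced homology}, shifting the quantum grading so that $R$ gives $\Z$ in degree $0$. The reduced homology of $C(D)$ is $\rKh(L)$, up to the same overall shift.

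\subsection{The chromatic cube}

Now let $G=(V,E)$ be any connected graph with a base vertex and a decomposition $E=E_A\sqcup E_B$ which is homogeneous in the sense above. For $S\subset E$, let $N_S$ be the tensor product of one copy of $R$ for each component of the graph $(V,S)$. Let $x_v$ denote multiplication by $x$ on the factor of the component containing $v$. Thus
\begin{equation}\label{eq:naive}
N_S=R^{\otimes V}/(x_v-x_w \;:\; vw\in S).
\end{equation}
We connect $N_S$ and $N_{S\cup e}$ by an arrow pointing in the same direction as in \eqref{eq:arrows}. If $e$ joins two components of $(V,S)$, the arrow is $m$ for $e\in E_A$ and $\Delta$ for $e\in E_B$. Otherwise it is the identity.

The Frobenius form identifies each $N_S$ and each $Z_S$ with its $\Z$-dual. Under this identification, $m$ and $\Delta$ are transposes of each other and multiplication by $x$ is self-adjoint. Hence transposing all the arrows in either cube has the effect of exchanging $E_A$ and $E_B$. For the cube $Z$, this corresponds to taking the mirror image of $D$ and keeping the same circles. We will refer to this symmetry as {\bf duality}.

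\begin{lem}
The cube $N$ is commutative.
\end{lem}
\begin{proof}
Consider the face spanned at $S$ by edges $e,f\notin S$. If both lie in $E_A$, all four arrows are the natural projections between the quotients \eqref{eq:naive}. The case where both lie in $E_B$ follows by duality.

Suppose that $e\in E_A$ and $f\in E_B$. No cycle contains both edges. So the ends of $e$ are connected in $S\cup f$ if and only if they are connected in $S$, and the same is true with $e$ and $f$ exchanged. If the ends of one of the two edges are connected in $S$, then two opposite arrows of the face are identities and the other two are equal. Otherwise, $e$ and $f$ are both bridges of $S\cup e\cup f$. In this case the face is either the Frobenius identity or a pair of operations on different tensor factors.
\end{proof}

Let $\rho(S)$ be $|V|$ minus the number of components of $(V,S)$. Homogeneity gives $\rho(S)=\rho(S_A)+\rho(S_B)$.

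\begin{defi}
The {\bf chromatic complex} $N(G)$ is the total complex of this cube, with the same signs as before. The term $N_S$ is placed in homological degree $|S_A|-|S_B|$, and its quantum grading is shifted by $\rho(S_A)-\rho(S_B)$.
\end{defi}

The base vertex makes $N(G)$ a complex of free graded $R$-modules. When $E_B$ is empty, it is the complex of \cite{HR05}, regraded.

For a connected graph $G$, put $\tau(G)=T_G(1,0)$. This number does not depend on the decomposition of $E$. It is $1$ for a tree and $0$ for a graph with a loop, and it satisfies
\begin{equation}\label{eq:dc}
\tau(G)=\tau(G-e)+\tau(G/e)
\end{equation}
whenever $e$ is neither a loop nor a bridge. It is also multiplicative over the blocks of $G$. The following computation is the standard one for chromatic homology (compare \cite{HR05,CCR08}), with the two types of edges added.

\begin{prop}\label{prop:hom}
The reduced homology of $N(G)$ is free abelian of rank $\tau(G)$. It is supported in the bidegrees $(i,j)$ with $j-2i=\rho(E_B)-\rho(E_A)$. If $E_B$ is empty, its rank in homological degree $i$ is the coefficient of $y^{|V|-1-i}$ in $T_G(y,0)$.
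\end{prop}
\begin{proof}
We induct on the number of edges, the case of a single vertex being clear. If $G$ has a loop, then $N(G)$ is the cone of an isomorphism, and there is nothing to prove.

Suppose that $G$ is a tree. Let $v$ be a leaf other than the base vertex, attached by the edge $e=vw$. If $e\in E_A$, the arrows along $e$ form the surjection $N(G-v)\otimes R\to N(G-v)$. Its kernel consists of the multiples of $x_v-x_w$, and is a copy of $N(G-v)$ with quantum grading shifted by $-1$. If $e\in E_B$, they form an injection whose cokernel is $N(G-v)$ shifted by $+1$. In both cases the claim follows by induction.

Otherwise, choose an edge $e$ which is neither a loop nor a bridge. The graphs $G-e$ and $G/e$ are connected and homogeneous. The terms with $e\notin S$ form $N(G-e)$. Those with $e\in S$ form $N(G/e)$, shifted in bidegree by $(1,1)$ if $e\in E_A$ and by $(-1,-1)$ if $e\in E_B$. One of these is a subcomplex, and the other is the quotient.

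By induction, both have free reduced homology on the diagonal $j-2i=\rho(E_B)-\rho(E_A)$. The connecting maps have bidegree $(1,0)$, so they vanish. The ranks therefore add, as in \eqref{eq:dc}. The last statement follows by using the same recursion for $T_G(y,0)$, which equals $y^{|V|-1}$ for a tree.
\end{proof}

\subsection{Broken circuits}

Fix a total order on $E$. We say that a subset $S$ {\bf closes} an edge $e$ if the ends of $e$ are joined by a path of edges of $S$, all smaller than $e$. The edge $e$ may or may not belong to $S$. Call $S$ {\bf unbroken} if it closes no edge; in Whitney's language, $S$ contains no broken circuit.

Subsets of unbroken sets are unbroken. An unbroken set is a forest, since a cycle closes its own largest edge. By homogeneity, the path which closes an edge consists of edges of the same type as that edge. Hence
\begin{equation}\label{eq:both}
S\text{ is unbroken if and only if both $S_A$ and $S_B$ are.}
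\end{equation}

The differential of $N(G)$ adds edges of $E_A$ and removes edges of $E_B$. So the terms with $S_B$ unbroken form a subcomplex $N'$, and the terms with $S_A$ unbroken form a quotient complex $N''$. When $E_B$ is empty, the next statement is due to Chandler and Sazdanovi\'c \cite{CS19}.

\begin{prop}\label{prop:nbc}
The inclusion $N'\to N(G)$ and the projection $N(G)\to N''$ are homotopy equivalences of complexes of graded $R$-modules.
\end{prop}
\begin{proof}
By duality, it suffices to treat the projection. Its kernel is the sum of the $N_S$ for which $S_A$ closes some edge. Let $e(S)\in E_A$ be the smallest such edge. The differential cannot increase $e(S)$, so the kernel is filtered by the value of $e(S)$.

Consider the subquotient on which $e(S)=e$. Whether $S_A$ closes a given edge depends only on the smaller edges of $S_A$. So the condition $e(S)=e$ is unaffected by adding or removing $e$. For $S$ satisfying it and not containing $e$, the ends of $e$ are connected in $S$, and the arrow $N_S\to N_{S\cup e}$ is the identity. Thus this subquotient is the cone of an isomorphism.

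It follows that the kernel is acyclic. A quasi-isomorphism between bounded complexes of free modules is a homotopy equivalence.
\end{proof}

\section{The chromatic summand}

\subsection{The splitting}

We return to a homogeneous state $\sigma$ of $D$, and take $G=G_\sigma$, based at the circle through the base point.

Suppose that $S$ is a forest. If we change the resolutions at the crossings of $S$ one at a time, each change merges two different circles. So the circles of $\sigma_S$ correspond to the components of $(V,S)$, and all arcs of a circle $v$ of $\sigma$ lie on the circle corresponding to the component of $v$. This identifies $Z_S$ with $N_S$, including the gradings. The arrows between forests are the same in the two cubes. The cubes differ at the subsets which contain cycles, but by Proposition~\ref{prop:nbc} the chromatic complex has no need of those.

\begin{thm}\label{thm:split}
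Let $\sigma$ be a homogeneous state of a connected diagram $D$. Then there is a complex $C'$ and a homotopy equivalence of complexes of graded $R$-modules
\[
C(D)\simeq N(G_\sigma)\oplus C'.
\]
\end{thm}
\begin{proof}
We first construct a chain map $\iota:N'\to C(D)$. Let $S$ be a subset with $S_B$ unbroken. Then $S_B$ is a forest, so $Z_{S_B}=N_{S_B}$. Composing the arrows along the edges of $S_A$ in each of the two cubes, we obtain maps
\[
\mu_S:N_{S_B}\to N_S,\qquad\qquad \omega_S:N_{S_B}=Z_{S_B}\to Z_S .
\]
By \eqref{eq:naive}, the map $\mu_S$ is surjective. Its kernel is the sum of the images of the operators $x_v-x_w$, where $e=vw$ ranges over $S_A$.

We claim that $\omega_S$ kills each of these images. The cube $Z$ is commutative, so we may compute $\omega_S$ by applying the saddle at $e$ first. In $\sigma_{S_B}$, the two arcs at the crossing $e$ lie on the circles corresponding to the components of $v$ and $w$. If these circles are the same, then $x_v-x_w$ is zero on $N_{S_B}$. If they are different, the saddle multiplies their tensor factors, and so vanishes on the image of $x_v-x_w$. This proves the claim. Hence there is a unique map
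\[
\iota_S:N_S\to Z_S\qquad\text{with}\qquad \iota_S\,\mu_S=\omega_S .
\]
It is $R$-linear and preserves the gradings, because $\mu_S$ and $\omega_S$ do.

Now consider an arrow from $S$ to $S'$, and let $d_N$ and $d_Z$ be the corresponding maps in the two cubes. Either $S'$ is obtained by adding an edge of $E_A$, or it is obtained by removing an edge $f\in S_B$. In both cases $S'_B$ is unbroken. Let $b:N_{S_B}\to N_{S'_B}$ be the identity in the first case, and the arrow along $f$ in the second. Since $S_B$ is a forest, $b$ is the same map in both cubes. Commutativity of the two cubes gives
\[
d_N\,\mu_S=\mu_{S'}\,b,\qquad\qquad d_Z\,\omega_S=\omega_{S'}\,b .
\]
Therefore
\[
\iota_{S'}\,d_N\,\mu_S=\iota_{S'}\,\mu_{S'}\,b=\omega_{S'}\,b=d_Z\,\omega_S=d_Z\,\iota_S\,\mu_S .
\]
As $\mu_S$ is surjective, $\iota_{S'}d_N=d_Z\iota_S$. The two complexes use the same signs, so the maps $\iota_S$ assemble to a chain map $\iota:N'\to C(D)$. If $S$ itself is a forest, then $\mu_S=\omega_S$, and $\iota_S$ is the identity.

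Apply this construction to the mirror image of $D$, and transpose. By duality, we obtain a chain map $\pi:C(D)\to N''$. It carries $Z_S$ to $N_S$ when $S_A$ is unbroken, and is zero on the other terms. Its component $\pi_S$ is the identity when $S$ is unbroken.

The composite $\pi\iota:N'\to N''$ is thus zero on $N_S$ unless $S_A$ and $S_B$ are both unbroken. In that case $S$ is unbroken by \eqref{eq:both}, hence a forest, and $\pi_S\iota_S$ is the identity. In other words, $\pi\iota$ is equal to the composite $N'\to N(G_\sigma)\to N''$. By Proposition~\ref{prop:nbc}, it is a homotopy equivalence. So $\iota$ is a split monomorphism in the homotopy category, and
\[
C(D)\simeq N'\oplus\operatorname{Cone}(\iota)\simeq N(G_\sigma)\oplus\operatorname{Cone}(\iota).\qedhere
\]
\end{proof}

Since the equivalence is $R$-linear, it also applies to reduced homology. Combining it with Proposition~\ref{prop:hom} gives the following.

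\begin{cor}\label{cor:tau}
Let $\sigma$ be a homogeneous state of $D$. Then the homology of $N(G_\sigma)$, suitably shifted, is a direct summand of $\Kh(L;\Z)$. The group $\rKh(L;\Z)$ has a free direct summand of rank $\tau(G_\sigma)$, supported on one diagonal. In particular, over any field,
\[
\kappa(L)\geq\tau(G_\sigma).
\]
\end{cor}

To make the gradings explicit, let $\sigma$ be the all-$A$ state, and suppose that $D$ has $n_+$ positive and $n_-$ negative crossings. Put $r=|V|-1$. Then for every $i$, the group
\[
\rKh^{\,i-n_-,\;2i-r+n_+-2n_-}(L;\Z)
\]
has a free summand whose rank is the coefficient of $y^{r-i}$ in $T_{G_\sigma}(y,0)$. For the left-handed trefoil, $G_\sigma$ is a triangle and $T_{G_\sigma}(y,0)=y^2+y$. This accounts for the generators in bidegrees $(-3,-8)$ and $(-2,-6)$.

\begin{remark}
The proof of Theorem~\ref{thm:split} uses only that $R$ is a commutative Frobenius algebra generated by $x$. It applies without change to the deformations of Lee and Bar-Natan, provided that we use the same algebra in the chromatic cube.
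\end{remark}

\subsection{The size of the summand}

By an {\bf ear} of length $m\geq 2$ attached to a graph $H$, we mean a path with $m$ edges whose ends are vertices of $H$ (possibly the same one) and whose interior vertices are new.

\begin{lem}\label{lem:tau}
Let $G$ be a connected graph without loops.
\begin{enumerate}
\item If $H$ is a connected spanning subgraph of $G$, then $\tau(G)\geq\tau(H)\geq1$.
\item If $G$ is obtained from a connected graph $H$ by attaching an ear of length $m$, then $\tau(G)\geq(m-1)\,\tau(H)$.
\item If $G$ is simple, $v$ has degree $d\geq1$ and $G-v$ is connected, then $\tau(G)\geq d\,\tau(G-v)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:dc}, $\tau$ is never negative. Deleting the edges of $G$ outside $H$ one at a time gives $\tau(G)\geq\tau(H)$. Applying this to a spanning tree of $H$ gives $\tau(H)\geq1$.

For (2), apply \eqref{eq:dc} to an edge of the ear. Deleting it leaves $H$ with pendant paths, which do not affect $\tau$. Contracting it shortens the ear by one. After $m-1$ steps, we find that $\tau(G)=(m-1)\tau(H)+\tau(H+e)$, where $e$ is a single edge joining the ends of the ear.

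For (3), we induct on $d$, the case $d=1$ being an equality. If $d\geq2$, an edge $e$ at $v$ is not a bridge. By induction, $\tau(G-e)\geq(d-1)\tau(G-v)$. The graph $G/e$ has no loops, and contains $G-v$ as a connected spanning subgraph. So $\tau(G/e)\geq\tau(G-v)$ by (1), and \eqref{eq:dc} finishes the proof.
\end{proof}

Let $\beta(\sigma)$ be the first Betti number of the simple graph obtained from $G_\sigma$ by identifying parallel edges. If $D$ is $A$-adequate and $\sigma$ is the all-$A$ state, then $\beta(\sigma)$ is the absolute value of the coefficient next to the corresponding extreme coefficient of the Jones polynomial \cite{DL06,Sto11}.

\begin{thm}\label{thm:beta}
If $\sigma$ is adequate and homogeneous, then $\kappa(L)\geq 5^{\beta(\sigma)/4}$.
\end{thm}
\begin{proof}
Deleting one of two parallel edges does not change $\tau$, since contracting it creates a loop. By Corollary~\ref{cor:tau} and Lemma~\ref{lem:planar}, it therefore suffices to show that $\tau(G)\geq5^{b_1(G)/4}$ for every connected simple planar graph $G$.

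We induct on the number of vertices. Both sides are multiplicative over blocks, and equal $1$ for a tree, so we may assume that $G$ is $2$-connected. Choose a vertex $v$ of degree $d\leq5$. Then $G-v$ is connected and $b_1(G)=b_1(G-v)+d-1$. Since $d\geq5^{(d-1)/4}$ for $1\leq d\leq5$, the claim follows from Lemma~\ref{lem:tau}(3).
\end{proof}

Thus, whenever the volume of an adequate link is bounded linearly by the two Jones coefficients next to the extreme ones, it is also bounded linearly by $\log\kappa(L)$. Such bounds are given in \cite{DL07,FKP08,FKP09}. For twisted diagrams one can do better, as we show next.

\section{Twist regions and volume}

\subsection{Long resolutions}

A {\bf twist region} is a maximal row of crossings joined end to end by bigons, where a single crossing is allowed. We draw each twist region in a rectangular box, with two strands leaving at each end. (For a single crossing, either choice of ends will do.) We index the twist regions by $e=1,\dots,t$, let $m_e$ be the number of crossings in the $e$th one, and put
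\[
w_e=\max(m_e-1,\,1).
\]
A resolution of a crossing is {\bf long} if it separates the two ends of the box, and {\bf short} otherwise. A twist region is {\bf long in $\sigma$} if $\sigma$ resolves all of its crossings in the long way. If $m_e\geq2$, such a region contains $m_e-1$ small circles, and contributes an ear of length $m_e$ to $G_\sigma$.

Consider simple closed curves which meet $D$ only at crossings, passing through two opposite corners at each. The diagram is {\bf reduced} if no such curve meets it in exactly one crossing. It is {\bf twist-reduced} if, whenever such a curve meets it in exactly two crossings, those crossings lie in the same twist region. A diagram which is twist-reduced in the sense of \cite{FKP08} has this property.

Now replace the contents of every box by a turnback at each end, joined by a chord which runs the length of the box. Let $\Gamma$ be the graph whose vertices are the resulting circles and whose edges are the chords. It is a connected state graph of a diagram with one crossing in each box, so Lemma~\ref{lem:planar} applies to it.

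\begin{lem}\label{lem:three}
If $D$ is reduced and twist-reduced, then $\Gamma$ has three spanning trees such that no edge belongs to all three.
\end{lem}
\begin{proof}
We first show that $\Gamma$ is $3$-edge-connected. Suppose that $K$ is a minimal edge cut with one or two edges. A minimal edge cut lies in a single block, so by Lemma~\ref{lem:planar}, $K$ is a minimal edge cut of the plane graph of one region $\Omega$. By planar duality, there is a simple closed curve in $\Omega$ which crosses each chord of $K$ once and misses the other chords.

This curve passes across the corresponding boxes from side to side. We can route it through one crossing of each of these boxes, so that it meets $D$ nowhere else. If $|K|=1$, then $D$ is not reduced. If $|K|=2$, then $D$ is not twist-reduced.

We conclude by an argument of Jaeger \cite{Jae79}. Doubling every edge of $\Gamma$ gives a $6$-edge-connected graph. By the theorem of Nash-Williams and Tutte \cite{NW61,Tut61}, every $2n$-edge-connected graph has $n$ edge-disjoint spanning trees. So the doubled graph has three, and their images in $\Gamma$ use each edge at most twice.
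\end{proof}

\begin{thm}\label{thm:long}
Let $D$ be reduced and twist-reduced, and let $\sigma$ be an adequate homogeneous state. Then
\[
\kappa(L)\;\geq\;\prod_{e\text{ long in }\sigma}w_e^{1/3}.
\]
\end{thm}
\begin{proof}
Every edge of $\Gamma$ is omitted by at least one of the three trees of Lemma~\ref{lem:three}, and every $w_e$ is at least $1$. So for one of these trees, the set $X$ of long twist regions with $m_e\geq2$ which lie outside the tree satisfies
\[
\prod_{e\in X}w_e\;\geq\;\prod_{e\text{ long in }\sigma}w_e^{1/3}.
\]

Let $D'$ be the diagram obtained by replacing the twist regions in $X$ by turnbacks. It is connected, because $\Gamma-X$ is. Hence the state graph $H$ of the restriction of $\sigma$ to $D'$ is connected. It has no loops, being a subgraph of $G_\sigma$.

The graph $G_\sigma$ is obtained from $H$ by attaching an ear of length $m_e$ for each $e\in X$. By Corollary~\ref{cor:tau} and parts (1) and (2) of Lemma~\ref{lem:tau},
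\[
\kappa(L)\geq\tau(G_\sigma)\geq\prod_{e\in X}(m_e-1).\qedhere
\]
\end{proof}

\subsection{Adequate links}

An adequate diagram has two states to which Theorem~\ref{thm:long} applies, and between them they see every twist region.

\begin{thm}\label{thm:two}
If $D$ is a connected, twist-reduced, adequate diagram of $L$, then over any field
\[
\prod_{e=1}^t w_e^{1/6}\;\leq\;\kappa(L)\;\leq\;\prod_{e=1}^t(m_e+1).
\]
\end{thm}
\begin{proof}
The diagram is reduced. Indeed, suppose that a curve met $D$ in a single crossing. In either the all-$A$ or the all-$B$ state, both arcs at that crossing would cross the curve, and nothing else would. These arcs would then lie on the same circle, giving a loop.

Next, suppose that two consecutive crossings of a twist region are resolved differently in the all-$A$ state, one long and one short. Then the turnback at the long one connects the two arcs at the short one, which again gives a loop. So in the all-$A$ state, each twist region is entirely long or entirely short. In the second case it is long in the all-$B$ state. Applying Theorem~\ref{thm:long} to both states and multiplying, we obtain $\kappa(L)^2\geq\prod_ew_e^{1/3}$.

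The upper bound comes from the spanning tree model \cite{CK09,Weh08}. This says that reduced Khovanov homology is computed by a complex with one generator for each state having a single circle. Two long resolutions in one twist region would produce a circle inside its box. So such a state uses at most one, and has at most $m_e+1$ possible restrictions to the $e$th region.
\end{proof}

If every $m_e\geq3$, then $m_e+1\leq(m_e-1)^2$, so the logarithms of the two bounds differ by a factor of at most $12$. In particular, only finitely many links with such diagrams share a given value of $\kappa$.

To pass to geometry, we use two known estimates. Let $v_3\approx 1.01494$ be the volume of the regular ideal tetrahedron.
\begin{itemize}
\item (Agol and Thurston \cite[Appendix]{Lac04}) If a hyperbolic link $L$ has a diagram with $t$ twist regions, then $\vol(L)\leq10v_3(t-1)$.
\item (Futer, Kalfagianni and Purcell \cite[Theorem 1.2]{FKP08}) Suppose that $L$ has a prime, twist-reduced diagram with $t\geq2$ twist regions, each of them alternating and with at least $7$ crossings. Then $L$ is hyperbolic, and $\vol(L)>0.70735\,(t-1)$.
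\end{itemize}

\begin{cor}\label{cor:vol}
Let $L$ be a hyperbolic link with a twist-reduced adequate diagram in which every twist region has at least $m\geq3$ crossings. Then over any field
\[
\vol(L)<\frac{60\,v_3}{\log(m-1)}\,\log\kappa(L).
\]
In particular:
\begin{enumerate}
\item We always have $\vol(L)<88\log\kappa(L)$.
\item If $m\geq16200$, then $\vol(L)<2\pi\log\kappa(L)$.
\item If the diagram is prime and twist-reduced in the sense of \cite{FKP08}, and $7\leq m_e\leq M$ for all $e$, then
\[
\tfrac1{34}\vol(L)<\log\kappa(L)<3\log(M+1)\vol(L).
\]
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:two} gives $t\leq6\log\kappa(L)/\log(m-1)$, and $\vol(L)<10v_3t$. This proves the first inequality. Since $60v_3<60.9$, the constant in it is less than $88$ for $m=3$, less than $34$ for $m=7$, and less than $2\pi$ for $m=16200$.

For the upper bound in (3), note that $t\geq2$ because $L$ is hyperbolic. The twist regions are alternating, as we saw in the proof of Theorem~\ref{thm:two}. Therefore
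\[
\log\kappa(L)\leq t\log(M+1)\leq2(t-1)\log(M+1)<\frac{2}{0.70735}\log(M+1)\vol(L).\qedhere
\]
\end{proof}

None of these constants depends on the number of twist regions or on how far the diagram is from being alternating. We have not tried to optimize them. Part (3) is a precise version, for these links, of the proportionality which Khovanov observed. Some dependence on $M$ is unavoidable, since lengthening a twist region keeps the volume bounded and, by Theorem~\ref{thm:two}, makes $\kappa$ arbitrarily large.

\begin{remark}
One cannot replace $\kappa(L)$ by the determinant in Theorem~\ref{thm:two}. The standard diagram of the pretzel link $P(3,3,-3,-3)$ is adequate and twist-reduced, and the determinant of this link is $0$.
\end{remark}

\subsection{Khovanov-Rozansky homology}

Our lower bounds carry over to the other theories by way of known spectral sequences.

\begin{cor}
Take $k=\C$. The lower bounds for $\kappa(L)$ in Corollary~\ref{cor:tau} and Theorems~\ref{thm:beta}, \ref{thm:long} and~\ref{thm:two} remain true with $\kappa(L)$ replaced by the dimension of the unreduced $\fr{sl}_N$ homology of $L$, for any $N\geq2$. So do the upper bounds for the volume in Corollary~\ref{cor:vol}. If $L$ is a knot, the same is true for the dimension of reduced HOMFLYPT homology.
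\end{cor}
\begin{proof}
It is enough to show that these dimensions are at least $\kappa(L)$. For a knot, Rasmussen \cite{Ras15} constructed a spectral sequence from reduced HOMFLYPT homology to reduced $\fr{sl}_2$ homology, which proves the last statement.

Now choose a monic polynomial of degree $N$ with a double root at $0$ and $N-2$ other, simple roots. There is a spectral sequence from $\fr{sl}_N$ homology to the deformed homology whose potential has this polynomial as its derivative \cite{Wu09}. By the theorem of Rose and Wedrich \cite{RW16}, the deformed homology is a direct sum over the ways of assigning a root to each component of $L$. The summand in which every component receives the root $0$ is the $\fr{sl}_2$ homology of $L$. Thus the dimension of $\fr{sl}_N$ homology is at least $\dim\Kh(L;\C)$.

Finally, the reduced and unreduced Khovanov complexes over $\C$ are the reductions modulo $x$ and $x^2$ of one complex of free $\C[x]$-modules, namely the complex for the Frobenius algebra $\C[x]$ over $\C[x^2]$. Up to homotopy, this is a sum of copies of $\C[x]$ and of complexes $\C[x]\xrightarrow{x^a}\C[x]$ with $a\geq1$. For each of these, the homology modulo $x^2$ is at least as large as the homology modulo $x$. Hence $\dim\Kh(L;\C)\geq\kappa(L)$.
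\end{proof}

\subsection{Beyond adequacy}\label{sec:beyond}

Homogeneity cannot be dropped from Corollary~\ref{cor:tau}. Consider the closure of the $2$-strand braid with $n\geq1$ positive crossings followed by $n+1$ negative ones. It has an adequate state whose graph is a cycle of length $2n+1$, with $\tau=2n$, but it is a diagram of the unknot.

Nor can ``adequate'' be weakened to ``semi-adequate'' in Theorem~\ref{thm:two}. The pretzel knots $P(3,-3,n)$ with $n\geq3$ have twist-reduced semi-adequate diagrams. They are obtained by twisting a band which joins the two components of an unlink, so over $\mathbb{F}_2$ the dimension of their Khovanov homology is bounded independently of $n$ \cite{HW18,Wan22}.

These examples do not rule out a bound of the form $\kappa(L)\geq c^{\,t}$, with $c>1$, for all prime twist-reduced diagrams whose twist regions are alternating and long but have arbitrary signs. This would give the coarse conjecture for all such links, and it seems to us the natural next case. The difficulty is that a cycle of twist regions with mixed signs can cancel, as in the first example above, so that no single state controls the homology. We also do not know whether Corollary~\ref{cor:vol}(1) holds for adequate diagrams with short twist regions, or whether the splitting of Theorem~\ref{thm:split}, rather than just its numerical consequences, has an analogue for $\fr{sl}_N$ with $N>2$.

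\end{document}
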